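\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}

\title[Automorphisms of order 3 via invariant divisors]
{Non-symplectic automorphisms of order 3 on $K3$ surfaces via invariant divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Taki and to Artebani and Sarti,
of non-symplectic automorphisms of order 3 acting as the identity on the
N\'eron-Severi lattice of a $K3$ surface. The fixed locus is found by computing one
determinant in two ways, and a single gluing construction realizes all the lattices
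which occur. The proof needs no Smith theory, Lefschetz formula, elliptic fibration
or table of lattices.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic \textit{$K3$ surface} is a smooth complex projective surface $X$ with
$H^{1}(X,\mathcal{O}_{X})=0$ which carries a holomorphic 2-form $\omega_{X}$ without zeros.
Its Picard group coincides with its N\'eron-Severi lattice $S_{X}$.
An automorphism $\varphi$ of $X$ is \textit{non-symplectic} when
$\varphi^{*}\omega_{X}\neq\omega_{X}$. We write $X^{\varphi}$ for its fixed locus.

For a non-symplectic involution, Nikulin \cite{Ni2} showed that the invariant lattice
determines the topology of the fixed locus. The corresponding theorem for order 3 was
found independently by Taki \cite[Theorem 1.1]{Ta} and by Artebani and Sarti \cite{AS},
and it was extended to all prime orders in \cite{AST}.
Our aim is a simpler proof of the theorem for order 3.
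The notation for lattices is explained in Section \ref{lat}.

\begin{thm}\label{main}
Let $X$ be an algebraic $K3$ surface with a non-symplectic automorphism $\varphi$ of
order 3 acting trivially on $S_{X}$. Write $\rho$ for the rank of $S_{X}$ and $s$ for
the least number of generators of $S_{X}^{*}/S_{X}$.
\begin{itemize}
\item[(1)] The lattice $S_{X}$ is 3-elementary, and $22-\rho-2s\geq 0$.
\item[(2)] If $S_{X}\simeq U(3)\oplus E_{6}^{*}(3)$, then $X^{\varphi}$ consists of three
points. Otherwise $X^{\varphi}$ is the disjoint union of $M$ points, a smooth curve of
genus $g$ and $N-1$ smooth rational curves, where
\[ M=\frac{\rho}{2}-1,\qquad g=\frac{22-\rho-2s}{4},\qquad N=\frac{6+\rho-2s}{4}. \]
\item[(3)] Conversely, let $S$ be an even hyperbolic lattice of rank $\rho$ with
$S^{*}/S\simeq(\mathbb{Z}/3\mathbb{Z})^{s}$ and $22-\rho-2s\geq 0$.
Then $S\simeq S_{X}$ for some such pair $(X,\varphi)$.
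\end{itemize}
\end{thm}

\begin{rem}\label{reading}
In \cite[Theorem 1.1]{Ta} the existence clause is worded as if every $X$ with
$22-\rho-2s\geq 0$ had such an automorphism. Read literally this is false, even when
$S_{X}$ is 3-elementary (Example \ref{counter}). Part (3) is the intended assertion, as
Remark 1.2 and Section 4 of \cite{Ta} show.
\end{rem}

The idea is as follows. After the isolated fixed points are blown up, the quotient by
$\varphi$ is a smooth surface $Y$ with unimodular Picard lattice of rank $\rho+M$.
The pull-back of this lattice has determinant $\pm3^{\rho+M}$.
The full Picard lattice is obtained from it by adjoining the $M+N$ ramification curves,
which satisfy exactly one relation modulo 3. Hence
\[ 3^{\rho+M}=3^{2(M+N-1)}\cdot 3^{s}. \]
This links $s$ to the fixed locus, which is the hard step in the earlier proofs.

Section \ref{lat} contains the lattice theory. Parts (1) and (2) are proved in Section
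\ref{fix}, which depends on Section \ref{lat} only to identify the exceptional lattice.
Part (3) is proved in Section \ref{exa}.

\begin{rem}
Both original proofs use the holomorphic and topological Lefschetz formulas and a list
of 24 lattices. Taki then studies elliptic fibrations case by case and gives examples
for each lattice. Artebani and Sarti use Smith exact sequences, and obtain existence
from their list by the Torelli theorem. The genus formula can also be extracted from
general results proved by equivariant cohomology \cite{Ed}, \cite{Sh}. Brandhorst and
Cattaneo \cite{BC} prove existence without a list, for all odd primes, through the genus
theory of hermitian lattices. Here Lemma \ref{index} replaces the fibrations and the
equivariant topology, and Proposition \ref{glue} replaces the list and the hermitian theory.

The closest precedent for Section \ref{fix} is the work of Ma, Ohashi and Taki
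\cite[\S 3]{MOT}. Taking the classification as known, they describe the invariant lattice
by means of the same quotient and its ramification curves. Our point is that this
description can be proved first, and that the classification follows from it.
The count of invariant divisors which we use is the classical argument behind
Chevalley's ambiguous class number formula \cite{Ch}.
Gluing along discriminant groups is Nikulin's technique \cite{Ni1}, and the passage from
an isometry to an automorphism in Section \ref{exa} follows \cite[\S 3]{AS}.
\end{rem}

\section{Gluing of 3-elementary lattices}\label{lat}

Put $\zeta=e^{2\pi i/3}$. Lattices are non-degenerate, and \textit{hyperbolic} means of
signature $(1,r-1)$, where $r$ is the rank. We write $L^{*}$ for the dual of $L$,
$A_{L}$ for $L^{*}/L$, and $L(n)$ for $L$ with its form multiplied by $n$.
The lattice $U$ is even unimodular of signature $(1,1)$, and the root lattices
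$A_{2}$, $E_{6}$ are negative definite.
An integral lattice $L$ is \textit{3-elementary} if $3L^{*}\subset L$.

Let $L$ be even and 3-elementary. For $x,y\in L^{*}$ the number $3(x.y)$ is an integer,
and $3x^{2}$ is even because $(3x)^{2}$ is even. The formula
\[ \beta(x,y)=3(x.y)\bmod 3 \]
defines a non-degenerate symmetric form on the $\mathbb{F}_{3}$-vector space $A_{L}$.
Diagonalizing it, we get $A_{L}\simeq[a,b]$, the diagonal form with $a$ entries $1$ and
$b$ entries $-1$. The change of basis $(u,v)\mapsto(u+v,u-v)$ gives $[2,0]\simeq[0,2]$.
Therefore
\begin{equation}\label{iso}
[a,b]\simeq[c,d]\quad\text{if } a+b=c+d \text{ and } a\equiv c \pmod 2.
\end{equation}

\begin{lem}\label{sign}
If $L$ has signature $(t_{+},t_{-})$ and $A_{L}\simeq[a,b]$, then
\[ t_{+}-t_{-}\equiv 2(b-a)\pmod 8. \]
\end{lem}

\begin{proof}
Milgram's formula \cite[Appendix 4]{MH} states that every even lattice satisfies
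\[ \sum_{x\in A_{L}}e^{\pi i x^{2}}=|A_{L}|^{1/2}\,e^{\pi i(t_{+}-t_{-})/4}. \]
Since $3x^{2}$ is even, $e^{\pi ix^{2}}=\zeta^{3x^{2}/2}=\zeta^{-\beta(x,x)}$.
So the sum is $(1+2\zeta^{-1})^{a}(1+2\zeta)^{b}=3^{(a+b)/2}\,i^{\,b-a}$.
\end{proof}

\begin{prop}\label{glue}
Let $S$ be as in Theorem \ref{main} (3). There are an even unimodular lattice $\Lambda$ of
signature $(3,19)$ and an isometry $\sigma$ of $\Lambda$ of order 3 whose fixed
sublattice is $S$.
\end{prop}

\begin{proof}
By Lemma \ref{sign}, $\rho$ is even and $(\rho,s)\neq(22,0)$.
So $m=(22-\rho)/2$ is an integer with $m\geq s$ and $m\geq1$. Put
\[ W=A_{2}(-1)\oplus A_{2}^{\oplus(m-1)}. \]
Write $A_{S}\simeq[a,b]$ and $A_{W}\simeq[c,d]$, so that $a+b=s$ and $c+d=m$.
The lattice $S\oplus W$ has signature $(3,19)$, so $b+d-a-c\equiv0\pmod 4$ by Lemma
\ref{sign}. In particular $m=s+2h$ with an integer $h\geq0$, and the congruence
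becomes $c\equiv b+h\pmod 2$. By (\ref{iso}),
\[ A_{W}\simeq[b+h,a+h]\simeq[b,a]\oplus[h,h]. \]
Thus $A_{S}\oplus A_{W}$ has an orthogonal basis $u_{1},v_{1},\dots,u_{s+h},v_{s+h}$ in
which $u_{1},\dots,u_{s}$ span $A_{S}$ and $\beta(v_{j},v_{j})=-\beta(u_{j},u_{j})$ for
all $j$. The span $H$ of the vectors $u_{j}+v_{j}$ is totally isotropic, has half the
total dimension, and satisfies $H\cap A_{S}=0$.

Let $\Lambda\subset S^{*}\oplus W^{*}$ be the inverse image of $H$.
It is integral since $H$ is totally isotropic, even since $3x^{2}$ is always even, and
unimodular since $|H|^{2}=|A_{S}\oplus A_{W}|$.

Let $\sigma$ be the identity on $S$ and a rotation of order 3 on each of the $m$ summands
of $W$. Each rotation is a product of two reflections $x\mapsto x\pm(x.r)r$ in roots
$r\in W$. So $\sigma$ acts trivially on $A_{S}\oplus A_{W}$, and hence preserves $\Lambda$.
Its fixed sublattice is $\Lambda\cap S^{*}$, which equals $S$ because $H\cap A_{S}=0$.
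\end{proof}

\begin{lem}\label{exc}
An even hyperbolic 3-elementary lattice $S$ of rank 8 with $|A_{S}|=3^{7}$ is isometric
to $U(3)\oplus E_{6}^{*}(3)$.
\end{lem}

\begin{proof}
Both $S^{*}(3)$ and $U\oplus E_{6}$ are even of signature $(1,7)$ and determinant $-3$.
By Lemma \ref{sign} both have $\beta\simeq[0,1]$, and $\beta$ determines the discriminant
form $x^{2}\bmod 2$. An even indefinite lattice $L$ of rank $r\geq3$ such that $A_{L}$ is
generated by $r-2$ elements is determined by its signature and discriminant form
\cite[Corollary 1.13.3]{Ni1}. Hence $S^{*}(3)\simeq U\oplus E_{6}$.
Now take duals and multiply the forms by 3.
\end{proof}

\section{The fixed locus and the quotient surface}\label{fix}

Let $(X,\varphi)$ be as in Theorem \ref{main}. Replacing $\varphi$ by its inverse if
necessary, we assume $\varphi^{*}\omega_{X}=\zeta\omega_{X}$.
An automorphism of finite order is diagonal in suitable local coordinates at a fixed
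point. Here its determinant is $\zeta$, so it has one of the forms
\[ (x,y)\mapsto(\zeta^{-1}x,\zeta^{-1}y),\qquad (x,y)\mapsto(x,\zeta y). \]
Thus $X^{\varphi}$ is a disjoint union of $M\geq0$ points and $N\geq0$ smooth curves
$C_{1},\dots,C_{N}$. We have to determine $M$, $N$ and the genera $g(C_{i})$.

Let $\widetilde{X}$ be the blow-up of $X$ at the $M$ points, with exceptional curves
$F_{1},\dots,F_{M}$. We keep the names $\varphi$ and $C_{i}$ on $\widetilde{X}$, and put
$C=\sum C_{i}$ and $F=\sum F_{l}$. The automorphism $\varphi$ acts trivially on
\[ \widetilde{S}=\Pic\widetilde{X}=S_{X}\oplus\langle-1\rangle^{\oplus M}. \]
Its fixed locus on $\widetilde{X}$ is $C\amalg F$, and in local coordinates it is
\begin{equation}\label{local}
(x,y)\mapsto(x,\zeta y)\ \text{ along } C,\qquad
(x,y)\mapsto(x,\zeta^{-1}y)\ \text{ along } F.
\end{equation}
So $Y=\widetilde{X}/\langle\varphi\rangle$ is a smooth projective surface.
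The quotient map $p:\widetilde{X}\to Y$ is $(x,y)\mapsto(x,y^{3})$ along $C\amalg F$
and is \'etale elsewhere. Put $Q=p^{*}\Pic Y\subset\widetilde{S}$.

\begin{lem}\label{quot}
We have $\chi(\mathcal{O}_{Y})=1$, $\chi_{\mathrm{top}}(Y)=2+\rho+M$ and
$|\det Q|=3^{\rho+M}$. Moreover $S_{X}$ is 3-elementary, so $|\det\widetilde{S}|=3^{s}$.
\end{lem}

\begin{proof}
There is no non-zero invariant holomorphic 1-form or 2-form on $\widetilde{X}$.
Hence $Y$ has no non-zero holomorphic 1-form or 2-form, that is,
$H^{1}(\mathcal{O}_{Y})=H^{2}(\mathcal{O}_{Y})=0$.
This gives $\chi(\mathcal{O}_{Y})=1$, $b_{1}(Y)=0$ and $\Pic Y=H^{2}(Y,\mathbb{Z})$.
By Poincar\'e duality the last group is unimodular modulo torsion.
Since $p^{*}$ multiplies intersection numbers by 3 and $\widetilde{S}$ is torsion-free,
$Q$ is a unimodular lattice of rank $b_{2}(Y)$ with its form multiplied by 3.
In particular $3Q^{*}=Q$ and $|\det Q|=3^{b_{2}(Y)}$.

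For $D\in\widetilde{S}$ we have
$3D=D+\varphi^{*}D+(\varphi^{2})^{*}D=p^{*}p_{*}D\in Q$.
So $Q$ has finite index in $\widetilde{S}$, and $b_{2}(Y)=\rho+M$.
Finally $3\widetilde{S}^{*}\subset3Q^{*}=Q\subset\widetilde{S}$, and
$A_{\widetilde{S}}=A_{S_{X}}$.
\end{proof}

\begin{prop}\label{points}
Put $n=\sum_{i}(1-g(C_{i}))$. Then $M-n=3$ and $M=\rho/2-1$.
In particular $M+N\geq1$.
\end{prop}

\begin{proof}
We have $\chi_{\mathrm{top}}(C)=2n$, and $C^{2}=-2n$ by adjunction.
The ramification formula $F\sim K_{\widetilde{X}}\sim p^{*}K_{Y}+2(C+F)$ gives
$p^{*}K_{Y}\sim-(F+2C)$. Therefore
\begin{align*}
3K_{Y}^{2}&=(F+2C)^{2}=-M-8n,\\
3\chi_{\mathrm{top}}(Y)&=\chi_{\mathrm{top}}(\widetilde{X})
 +2\chi_{\mathrm{top}}(C\amalg F)=24+5M+4n.
\end{align*}
By Noether's formula the two lines add up to $36\chi(\mathcal{O}_{Y})=36$, so $M-n=3$.
This rules out $M=N=0$. The second line now reads $3(2+\rho+M)=12+9M$, so $M=\rho/2-1$.
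\end{proof}

The next lemma is the key step.

\begin{lem}\label{index}
\leavevmode
\begin{itemize}
\item[(1)] Let $f\neq0$ be a rational function on $\widetilde{X}$ with
$\varphi$-invariant divisor. Then $\varphi^{*}f=\zeta^{j}f$ for some $j$, and
\[ \ord_{C_{i}}f\equiv j,\qquad \ord_{F_{l}}f\equiv-j\pmod 3 \]
for all $i$ and $l$.
\item[(2)] The index of $Q$ in $\widetilde{S}$ is $3^{M+N-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The function $\varphi^{*}f/f$ has no zeros or poles. So it is a constant, and this
constant is a cube root of unity because $\varphi^{3}=\mathrm{id}$.
Near a general point of a fixed curve, write $f=y^{v}u$ in the coordinates
(\ref{local}), with $u$ a unit. Since $\varphi^{*}u=u$ on $y=0$, the constant is
$\zeta^{v}$ if the curve is $C_{i}$, and $\zeta^{-v}$ if it is $F_{l}$.

(2) Let $\mathcal{D}$ be the group of $\varphi$-invariant divisors on $\widetilde{X}$.
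If $D$ is an effective divisor, then $\varphi$ preserves its class. So $\varphi$ acts
linearly on the projective space $|D|$, and has a fixed point there.
As effective classes generate $\widetilde{S}$, the map $\mathcal{D}\to\widetilde{S}$ is
surjective.

The orbits of prime divisors, taken as reduced divisors, form a basis of $\mathcal{D}$.
They correspond bijectively to the prime divisors of $Y$. Each of the latter pulls back
to its orbit, except that the branch curves pull back to $3C_{i}$ and $3F_{l}$.
So the coefficients of the $C_{i}$ and the $F_{l}$ give an isomorphism
\[ \mathcal{D}/p^{*}\Div Y\simeq\mathbb{F}_{3}^{N}\oplus\mathbb{F}_{3}^{M}, \]
and $\widetilde{S}/Q$ is the quotient of this space by the image of the invariant
principal divisors.

By (1), that image consists of multiples of $(1,\dots,1;-1,\dots,-1)$.
This vector is non-zero because $M+N\geq1$. A non-zero multiple does occur:
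$\varphi^{*}$ is a $\mathbb{C}$-linear map of order 3 on the function field, so it has an
eigenvector $f$ with eigenvalue $\zeta^{j}\neq1$. Hence the image has dimension one.
\end{proof}

\begin{lem}\label{one}
At most one of the curves $C_{i}$ has positive genus.
\end{lem}

\begin{proof}
Suppose that $C_{1}$ and $C_{2}$ both do. Riemann-Roch on $X$ gives
$\dim|C_{1}|\geq g(C_{1})\geq1$, so some member of $|C_{1}|$ passes through a given point
of $C_{2}$. Since $C_{1}.C_{2}=0$, this member contains $C_{2}$.
Thus $|C_{1}-C_{2}|$ is non-empty, and by symmetry so is $|C_{2}-C_{1}|$.
It follows that $C_{1}-C_{2}$ is principal on $X$, and hence on $\widetilde{X}$.
Lemma \ref{index} (1) then gives $1\equiv-1\pmod 3$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
By Lemmas \ref{quot} and \ref{index}, the identity
$|\det Q|=[\widetilde{S}:Q]^{2}\,|\det\widetilde{S}|$ says that
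\begin{equation}\label{key}
\rho+M=2(M+N-1)+s.
\end{equation}
Together with Proposition \ref{points}, this yields
\[ N=\frac{6+\rho-2s}{4},\qquad
\sum_{i=1}^{N}g(C_{i})=N-M+3=\frac{22-\rho-2s}{4}. \]
The sum of the genera is non-negative, and $S_{X}$ is 3-elementary by Lemma \ref{quot}.
This proves (1).

If $N=0$, the sum is empty and the two formulas force $(\rho,s)=(8,7)$.
Then $S_{X}\simeq U(3)\oplus E_{6}^{*}(3)$ by Lemma \ref{exc}.
Conversely, this lattice has $(\rho,s)=(8,7)$, which gives $N=0$ and $M=3$.
For every other lattice $N\geq1$. By Lemma \ref{one}, one fixed curve then has genus
$(22-\rho-2s)/4$ and the other $N-1$ are rational. This proves (2).
\end{proof}

\section{Existence and examples}\label{exa}

We use the following standard facts. Let $\Lambda$ be an even unimodular lattice of
signature $(3,19)$; it is unique up to isometry \cite[Chapter V]{Se}.
\begin{itemize}
\item[(a)] \textit{Surjectivity of the period map} \cite[Theorem 7.4.1]{Hu}.
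If $\omega\in\Lambda\otimes\mathbb{C}$ satisfies $\omega^{2}=0$ and
$\omega.\bar{\omega}>0$, then there are a complex $K3$ surface $X$ and an isometry
$H^{2}(X,\mathbb{Z})\simeq\Lambda$ taking $\mathbb{C}\omega_{X}$ to $\mathbb{C}\omega$.
Here $S_{X}=\omega^{\perp}\cap\Lambda$, and $X$ is projective if $S_{X}$ contains a class
of positive square \cite[Theorem IV.6.2]{BHPV}.
\item[(b)] \textit{The Torelli theorem} \cite[Theorem 7.5.3]{Hu}.
An isometry of $H^{2}(X,\mathbb{Z})$ which preserves $\mathbb{C}\omega_{X}$ and fixes an
ample class is induced by a unique automorphism of $X$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Take $W$, $\Lambda$ and $\sigma$ from the proof of Proposition \ref{glue}.
Let $V\subset\Lambda\otimes\mathbb{C}$ be the $\zeta$-eigenspace of $\sigma$, so that
$W\otimes\mathbb{C}=V\oplus\overline{V}$.
Every $\omega\in V$ satisfies $\omega^{2}=\zeta^{2}\omega^{2}$, hence $\omega^{2}=0$.
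The open subset of $V$ where $\omega.\bar{\omega}>0$ is non-empty, since it contains the
$\zeta$-eigenvectors in $A_{2}(-1)\otimes\mathbb{C}$.

A vector of $\Lambda$ orthogonal to $V$ is also orthogonal to $\overline{V}$, and so lies
in $S$. Thus each of the countably many $x\in\Lambda\setminus S$ defines a proper
hyperplane $x^{\perp}\cap V$ of $V$. Choose $\omega\in V$ with $\omega.\bar{\omega}>0$
outside all of them. By (a) we obtain a $K3$ surface $X$ with $S_{X}=S$, and it is
projective because $S$ is hyperbolic.

The isometry $\sigma$ multiplies $\omega$ by $\zeta$ and fixes every class in $S_{X}$,
including the ample ones. By (b) it is induced by an automorphism $\varphi$, and
$\varphi^{3}=\mathrm{id}$ by uniqueness. The pair $(X,\varphi)$ is as required.
\end{proof}

The theorem is now proved. We close with a check of the index formula and with the
example promised in Remark \ref{reading}.

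\begin{example}
Let $\rho=2$, so that $M=0$. The two families of such surfaces are described in
\cite[\S 4]{AS}. In the first, $Y=\mathbb{P}^{1}\times\mathbb{P}^{1}$ and the branch locus
is one curve of genus 4. Lemma \ref{index} gives $S_{X}=Q=U(3)$.
In the second, $Y$ is the Hirzebruch surface of degree 6, and the branch locus consists of
the negative section and a curve of genus 5. Now $Q$ has determinant $-9$ and index 3 in
$S_{X}$, so $S_{X}$ is unimodular and $S_{X}\simeq U$.
\end{example}

\begin{example}\label{counter}
Write $\Lambda=U\oplus T$. The vectors $\omega\in T\otimes\mathbb{C}$ with $\omega^{2}=0$
and $\omega.\bar{\omega}>0$ form a non-empty open subset of an irreducible quadric which
spans $T\otimes\mathbb{C}$. By Baire's theorem, this set is not covered by countably many
proper linear subspaces. So we can choose $\omega$ in it which is orthogonal to no
non-zero vector of $T$ and lies in the $\zeta$-eigenspace of no isometry of $T$.
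The surface $X$ given by (a) has $S_{X}=U$, so $22-\rho-2s=20$.
But it has no non-symplectic automorphism of order 3.
\end{example}

\end{document}
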